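\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\urk}{\operatorname{urk}}
\newcommand{\rk}{\operatorname{rk}}
\def\K{\mathbb{K}}
\renewcommand{\L}{\mathbb{L}}
\def\calL{\mathcal{L}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
\def\bfg{\mathbf{g}}
\def\bfy{\mathbf{y}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\title{Local linear dependence seen through supermodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A space of linear operators is locally linearly dependent (LLD) if each vector of the source space lies in the kernel of one of its non-zero elements. Over fields with at least $n$ elements, de Seguins Pazzis classified the minimal $n$-dimensional LLD spaces whose essential range has dimension greater than $3+\binom{n-2}{2}$. He derived this from a more general theorem on spaces of bounded rank matrices with the column property.

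We give a short, self-contained proof of both results, under the original hypotheses. When the target space is divided by a subspace, the maximal rank drops by an amount that is a supermodular function of the subspace. Applying this fact to the ranges of three operators replaces the case analysis and the block matrix computations of the original proof.
\end{abstract}

\tableofcontents

\section{Introduction}

We work over a field $\K$ of arbitrary characteristic, with vector spaces of finite dimension.

\subsection{Local linear dependence}

Let $\calS$ be a linear subspace of the space $\calL(U,V)$ of linear maps from $U$ to $V$. It is \textbf{locally linearly dependent} (LLD) if for each $x\in U$ there is a non-zero $f\in\calS$ with $f(x)=0$. An LLD space is \textbf{minimal} if none of its proper subspaces is LLD.

The \textbf{kernel} of $\calS$ is $U_0:=\bigcap_{f\in\calS}\Ker f$, and its \textbf{essential range} is $V_0:=\sum_{f\in\calS}\im f$. We call $\calS$ \textbf{reduced} if $U_0=\{0\}$ and $V_0=V$. In general, the operators induced by $\calS$ form a reduced subspace of $\calL(U/U_0,V_0)$, the \textbf{reduced space attached to} $\calS$.

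Let $\varphi:U\times U\to V$ be an alternating bilinear map whose values span $V$, and such that $\varphi(x,-)\neq 0$ whenever $x\neq 0$. The space
$$\calS_\varphi:=\{\varphi(x,-)\mid x\in U\}\subset\calL(U,V)$$
is then said to be \textbf{of the alternating kind}. This notion is preserved by isomorphisms of the source and target spaces. Note that $\dim\calS_\varphi=\dim U$ and $\dim V\leq\binom{\dim U}{2}$. If $U\neq\{0\}$, then $\calS_\varphi$ is LLD and contains no injective operator.

\subsection{The column property}

Minimal LLD spaces are dual to certain spaces of non-injective operators \cite{LLD1,LLD2}. To describe the latter, write $\urk\calS$ for the \textbf{upper-rank} of $\calS$, that is, the largest rank of its elements. For subspaces $N\subset U$ and $F\subset V$, let $\calS N$ be the span of the vectors $f(x)$ with $f\in\calS$ and $x\in N$, let $\calS_{|N}$ be the space of restrictions to $N$, and let $\pi_F:V\to V/F$ be the projection.

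\begin{Def}
The space $\calS$ has the \textbf{column property} if
$$\urk(\pi_F\calS)<\dim(U/N)$$
for all subspaces $N\subsetneq U$ and $F\subset V$ such that $\calS N\subset F$.
It is \textbf{semi-primitive} if it is reduced and $\urk\calS_{|W}=\urk\calS$ for every hyperplane $W$ of $U$.
\end{Def}

These are the definitions of \cite[Section 3]{LLD2}, written without bases. Indeed, the inclusion $\calS N\subset F$ gives a zero block in adapted bases, and the ``lower space'' of \cite{LLD2} represents the induced operators from $U/N$ to $V/F$.

\subsection{Main goals}

Our aim is a simple proof of the second classification theorem of de Seguins Pazzis \cite[Section 5.4]{LLD2}.

\begin{theo}[Second classification theorem]\label{second}
Let $\calS\subset\calL(U,V)$ be reduced and have the column property. Set $n:=\dim U$, $m:=\dim V$ and $r:=\urk\calS$. Suppose that $\#\K>r\geq2$ and $m>3+\binom{r-1}{2}$. Then one of the following holds.
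\begin{enumerate}[(i)]
\item $n=r+1$ and $\calS$ is of the alternating kind.
\item There are a line $D\subset V$ and a subspace $N\subset U$ of codimension $r$ such that $\calS N\subset D$ and the induced subspace of $\calL(U/N,V/D)$ is of the alternating kind, with upper-rank $r-1$.
\item $n=r+1$ and, for some hyperplane $W$ of $U$, the space $\calS_{|W}\subset\calL(W,V)$ is of the alternating kind, with upper-rank $r-1$.
\end{enumerate}
Case (iii) does not occur when $\calS$ is semi-primitive.
\end{theo}

By duality, this gives the following form of the result, which is Theorem 1.3 of \cite{LLD2}.

\begin{theo}\label{LLD}
Let $\calT\subset\calL(X,V)$ be a reduced minimal LLD space of dimension $n$. Suppose that $\#\K\geq n\geq3$ and $\dim V>3+\binom{n-2}{2}$. Then either $\calT$ is of the alternating kind, or $\calT$ contains an operator $g$ of rank $1$ such that $\pi_{\im g}\calT$ is an LLD space of dimension $n-1$ whose attached reduced space is of the alternating kind.
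\end{theo}

The passage to the reduced space is not mentioned in \cite[Theorem 1.3]{LLD2}, but it has to be understood there: see Remark \ref{example}.

The subject goes back to Atkinson and Lloyd \cite{AL}, who proved that $m\leq\binom{r+1}{2}$. Atkinson \cite{Atkinson} classified the primitive spaces with $m>1+\binom r2$, and his result is extended to spaces with the column property in \cite{LLD2}, where it is called the first classification theorem. Chebotar and \v Semrl \cite{CS} treated the extremal case for LLD spaces. A geometric approach is due to Eisenbud and Harris \cite{EH}, and was used by Huang and Landsberg \cite{HL} for upper-rank $4$. More recently, a dual version of Atkinson's theorem has been extended to division rings \cite{units}. We know of no proof of Theorem \ref{second} other than the one in \cite{LLD2}.

That proof puts an operator of rank $r$ in normal form, and argues according to the upper-rank of the lower-left block of the resulting matrices. It relies on a refined Atkinson--Lloyd bound for $n>r+1$, on a ``thin decomposition lemma'', on the classification of spaces of upper-rank $1$, on a block parametrization, and on Atkinson's identities $BA^kC=0$ with $k\geq1$. We need none of these. We use instead the function
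$$\delta(F):=r-\urk(\pi_F\calS),$$
which is supermodular. A line $D$ with $\delta(D)=1$ leads to Case (ii). If there is no such line, two applications of supermodularity produce an operator $f$ of rank $r$ with $\delta(\im f)\leq1$. The existence of $f$ gives Case (i) or (iii), and the case of \cite{LLD2} in which the lower-left block has upper-rank at most $r-2$ never has to be analysed.

The new step is the construction of $f$ (Proposition \ref{intersection}). Supermodularity itself is the usual consequence of Grassmann's formula, and the lemmas of Flanders and of Atkinson and Lloyd are classical. Proposition \ref{reduction} is a shortened substitute for the reduction lemma of \cite[Section 5.1]{LLD2}; its divisibility argument comes from \cite{Atkinson}, through \cite{LLD2}. We also follow \cite{LLD2} in deducing Case (ii) from the first classification theorem, and in the duality argument. All these results are proved below.

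\subsection{Structure of the article}

Section \ref{prelim} contains two standard lemmas. In Section \ref{drop} we study $\delta$ and construct the operator $f$. Section \ref{class} proves the first and second classification theorems, and then translates the latter to LLD spaces.

\section{Preliminary results from matrix theory}\label{prelim}

Here $\calS\subset\calL(U,V)$ is any operator space whose upper-rank $r$ satisfies $\#\K>r$.

\subsection{The generic rank lemma}

Let $f_1,\dots,f_d$ span $\calS$, and let $\L:=\K(t_1,\dots,t_d)$ be the field of rational functions. A subscript $\L$ denotes extension of scalars; an operator and its extension are denoted by the same letter. The \textbf{generic operator} of $\calS$ is
$$\bfg:=t_1f_1+\cdots+t_df_d:U_\L\to V_\L.$$

\begin{lemma}[{see \cite[Lemma 2.1]{LLD1}}]\label{generic}
The operator $\bfg$ has rank $r$. Every linear combination of the $f_i$ with coefficients in an extension of $\K$ has rank at most $r$.
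\end{lemma}

\begin{proof}
A minor of $\bfg$ of order $r+1$ is a homogeneous polynomial of degree $r+1$ that vanishes on $\K^d$. Evaluation at the standard basis vectors shows that it contains no monomial $t_i^{r+1}$. So its degree in each variable is at most $r<\#\K$, and it is the zero polynomial. This gives the upper bounds. Finally, some minor of order $r$ is non-zero, since it takes a non-zero value on $\K^d$.
\end{proof}

The lemma applies equally to the spaces $\pi_F\calS$ and $\calS_{|W}$, whose upper-ranks are at most $r$.

\subsection{Flanders's lemma}

\begin{lemma}[Flanders \cite{Flanders}]\label{Flanders}
Let $f\in\calS$ have rank $r$, and let $x\in\Ker f$.
\begin{enumerate}[(a)]
\item We have $\bfg(x)\in(\im f)_\L$; equivalently, $\calS x\subset\im f$.
\item If $y\in U_\L$ satisfies $f(y)=\bfg(x)$, then $\bfg(y)\in(\im f)_\L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $e_1,\dots,e_r\in U$ whose images under $f$ form a basis of $\im f$, and let $t$ be a new indeterminate. The operator $f+t\bfg$ has rank at most $r$ by Lemma \ref{generic}. Hence, for every $y\in U_\L$,
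$$(f+t\bfg)(e_1)\wedge\cdots\wedge(f+t\bfg)(e_r)\wedge(f+t\bfg)(x-ty)=0.$$
The last factor equals $t\bigl(\bfg(x)-f(y)\bigr)-t^2\bfg(y)$. For $y=0$, the coefficient of $t$ in this identity gives (a). When $f(y)=\bfg(x)$, the coefficient of $t^2$ gives (b).
\end{proof}

\section{The rank drop of a subspace}\label{drop}

In this section and in Section \ref{reductionsection}, the space $\calS\subset\calL(U,V)$ is reduced and has the column property. We set $n:=\dim U$, $m:=\dim V$ and $r:=\urk\calS$, and we assume that $\#\K>r$.

\subsection{Supermodularity}

\begin{Def}
The \textbf{rank drop} of a subspace $F\subset V$ is $\delta(F):=r-\urk(\pi_F\calS)$.
\end{Def}

\begin{lemma}\label{supermodular}
For all subspaces $F$ and $G$ of $V$, we have $\delta(F)=\dim_\L(F_\L\cap\im\bfg)$ and
$$\delta(F+G)+\delta(F\cap G)\geq\delta(F)+\delta(G).$$
\end{lemma}

\begin{proof}
By Lemma \ref{generic}, $\delta(F)=\rk\bfg-\rk(\pi_F\bfg)$, which is the first statement. The spaces $F_\L\cap\im\bfg$ and $G_\L\cap\im\bfg$ have intersection $(F\cap G)_\L\cap\im\bfg$, and their sum lies in $(F+G)_\L\cap\im\bfg$. Grassmann's formula gives the inequality.
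\end{proof}

In particular, $0\leq\delta(F)\leq\dim F$.

\subsection{The Atkinson--Lloyd bound}

\begin{lemma}[{Atkinson and Lloyd \cite[Lemma 6]{AL}}]\label{bound}
For every subspace $F\subset V$, setting $s:=\urk(\pi_F\calS)=r-\delta(F)$, we have
$$m\leq\dim F+\binom{s+1}{2}.$$
\end{lemma}

\begin{proof}
We use induction on $s$. If $s=0$, then $F=V$ because $\calS$ is reduced. Otherwise, choose $f\in\calS$ with $\rk(\pi_Ff)=s$, and set $N:=f^{-1}(F)$ and $G:=F+\im f$. Then $\dim(U/N)=\dim(G/F)=s$. Lemma \ref{Flanders}(a), applied to $\pi_F\calS$, gives $\calS N\subset G$. The column property yields $\urk(\pi_G\calS)<s$, so by induction
$$m\leq\dim G+\binom s2=\dim F+\binom{s+1}{2}.\qedhere$$
\end{proof}

\subsection{The intersection lemma}

\begin{prop}[Intersection lemma]\label{intersection}
Suppose that $m>3+\binom{r-1}{2}$ and $r\geq 3$, and that $\delta(D)=0$ for every line $D\subset V$. Then $\calS$ contains an operator $f$ of rank $r$ with $\delta(\im f)\leq1$.
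\end{prop}

\begin{proof}
Since
$$m>3+\binom{r-1}{2}=(r+1)+\binom{r-2}{2}=(2r-2)+\binom{r-3}{2},$$
Lemma \ref{bound} shows that, for every subspace $F\subset V$,
\begin{align}
\dim F\leq r+1&\ \Longrightarrow\ \delta(F)\leq2,\label{small}\\
\dim F\leq 2r-2&\ \Longrightarrow\ \delta(F)\leq3.\label{large}
\end{align}
Assume that the conclusion fails. By \eqref{small}, the range of every operator of rank $r$ in $\calS$ then has rank drop exactly $2$.

Fix $f\in\calS$ of rank $r$. As $\delta(\im f)=2$, some $g\in\calS$ satisfies
$$\dim(\im f+\im g)=2r-2.$$
We may take $g$ of rank $r$. Indeed, replacing $g$ with $g+af$, for $a\in\K$, does not change $\im f+\im g$; and some minor of order $r$ of $g+af$ is a polynomial of degree $r<\#\K$ in $a$, so it does not vanish on all of $\K$. Then $P:=\im f\cap\im g$ has dimension $2$. By supermodularity and \eqref{large},
$$\delta(P)\geq\delta(\im f)+\delta(\im g)-\delta(\im f+\im g)\geq2+2-3=1.$$

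Now take a line $D\subset P$. As $\delta(D)=0$, some $h\in\calS$ satisfies $\rk(\pi_Dh)=r$. Thus $h$ has rank $r$ and $D\not\subset\im h$. The space $P\cap\im h$ is therefore zero or a line, and its rank drop is $0$. By supermodularity again,
$$\delta(P+\im h)\geq\delta(P)+\delta(\im h)\geq3.$$
However,
$$\dim(P+\im h)=2+\rk(\pi_Ph)\leq2+r-\delta(P)\leq r+1,$$
which contradicts \eqref{small}.
\end{proof}

\section{Classification theorems}\label{class}

\subsection{The reduction lemma}\label{reductionsection}

\begin{prop}[Reduction lemma]\label{reduction}
Suppose that $r\geq2$ and $m>1+\binom{r-1}{2}$, that $\delta(D)=0$ for every line $D\subset V$, and that $\delta(\im f)\leq1$ for some $f\in\calS$ of rank $r$. Then Case (i) or Case (iii) of Theorem \ref{second} holds.
\end{prop}

\begin{proof}
We form $\bfg$ from a basis $f_1,\dots,f_d$ of $\calS$, and take coordinates in a basis of $V$.

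\medskip
\noindent\textbf{Step 1: A kernel vector that depends linearly on the operator.}
The column property with $N=\{0\}$ and $F=\{0\}$ gives $r<n$. Choose $x\neq0$ in $\Ker f$. As $\calS$ is reduced, $\bfg(x)\neq0$. This vector lies in $(\calS x)_\L\cap\im\bfg$, so $\delta(\calS x)\geq1$, and hence $\dim\calS x\geq2$. Thus two coordinates of $\bfg(x)$ are linearly independent linear forms in $t_1,\dots,t_d$; in particular they are coprime.

The space $E:=(\im f)_\L\cap\im\bfg$ has dimension $\delta(\im f)\leq1$. It contains $\bfg(x)$ by Lemma \ref{Flanders}(a), so $E=\L\,\bfg(x)$. Consequently:
\begin{quote}
$(*)$ If the coordinates of $v\in E$ are homogeneous polynomials of degree $k\geq1$, then $v=p\,\bfg(x)$ for a homogeneous polynomial $p$ of degree $k-1$.
\end{quote}
Indeed, $v=p\,\bfg(x)$ for some $p\in\L$, and the denominator of $p$ in lowest terms divides every coordinate of $\bfg(x)$, so it is constant.

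For $x'\in\Ker f$, Lemma \ref{Flanders}(a) and $(*)$ give $\bfg(x')=a\,\bfg(x)$ with $a\in\K$. Then $x'=ax$, as $\calS$ is reduced. Hence $\Ker f=\K x$ and $n=r+1$.

By Lemma \ref{Flanders}(a), we can choose $y_i\in U$ with $f(y_i)=f_i(x)$. The vector $\bfy:=\sum t_iy_i$ satisfies $f(\bfy)=\bfg(x)$, so $\bfg(\bfy)\in E$ by Lemma \ref{Flanders}(b). By $(*)$, there is a linear form $p=\sum a_it_i$ such that $\bfg(\bfy-px)=0$. Define a linear map $\lambda:\calS\to U$ by $\lambda(f_i):=y_i-a_ix$. Specializing the $t_i$, we obtain
\begin{equation}\label{kernel}
\forall g\in\calS,\quad g(\lambda(g))=0.
\end{equation}
Set $W:=\im\lambda$ and $w:=\dim W$. As $f(W)=\calS x$, we have $w\geq2$.

\medskip
\noindent\textbf{Step 2: The alternating map.}
Polarizing \eqref{kernel} gives $g(\lambda(h))=-h(\lambda(g))$ for all $g,h\in\calS$. Hence
$$\varphi(\lambda(g),\lambda(h)):=g(\lambda(h))$$
is a well-defined alternating bilinear map from $W\times W$ to $\calS W$. Its values span $\calS W$, and no non-zero $z\in W$ satisfies $\varphi(-,z)=0$ because $\calS$ is reduced. So $\calS_{|W}=\calS_\varphi$ is of the alternating kind as a subspace of $\calL(W,\calS W)$, and $\dim\calS W\leq\binom w2$.

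If $w=n$, Case (i) holds. Suppose that $w<n$. The column property gives $\urk(\pi_{\calS W}\calS)<n-w$, so Lemma \ref{bound} yields
$$m\leq\dim\calS W+\binom{n-w}{2}\leq\binom w2+\binom{n-w}{2}.$$
For $2\leq w\leq n-2$, convexity bounds the right-hand side by $1+\binom{n-2}{2}=1+\binom{r-1}{2}$, contrary to our assumption. Thus $w=n-1=r$, and the first inequality gives $\calS W=V$. Finally, $\urk\calS_{|W}$ is less than $r$ because $\calS_{|W}$ is of the alternating kind, and is at least $r-1$ because $W$ is a hyperplane. This is Case (iii).
\end{proof}

\subsection{First classification theorem}

\begin{theo}[Atkinson \cite{Atkinson}, de Seguins Pazzis \cite{LLD2}]\label{first}
Let $\calS\subset\calL(U,V)$ be reduced and have the column property, and set $r:=\urk\calS$. If $\#\K>r\geq2$ and $\dim V>1+\binom r2$, then $\dim U=r+1$ and $\calS$ is of the alternating kind.
\end{theo}

\begin{proof}
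Since $\dim V>1+\binom r2=r+\binom{r-1}{2}$, Lemma \ref{bound} shows that every line has rank drop $0$, and that every $r$-dimensional subspace has rank drop at most $1$. So Proposition \ref{reduction} applies. Case (iii) is excluded, as it would give $\dim V\leq\binom r2$.
\end{proof}

\subsection{Second classification theorem}

\begin{proof}[Proof of Theorem \ref{second}]
Lemma \ref{bound} with $F=\{0\}$ gives $3<m\leq\binom{r+1}{2}$, so $r\geq3$. If every line of $V$ has rank drop $0$, then Propositions \ref{intersection} and \ref{reduction} give Case (i) or Case (iii).

Otherwise, take a line $D$ with $\delta(D)=1$, and set $N:=\{x\in U:\calS x\subset D\}$. The induced subspace of $\calL(U/N,V/D)$ is reduced and has upper-rank $r-1\geq2$. It inherits the column property, as one sees by lifting subspaces of $U/N$ and $V/D$ to $U$ and $V$. Since $m-1>1+\binom{r-1}{2}$, Theorem \ref{first} shows that it is of the alternating kind and that $\dim(U/N)=r$. This is Case (ii).

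The last statement follows from the definition of semi-primitivity.
\end{proof}

\subsection{Application to minimal LLD spaces}

\begin{proof}[Proof of Theorem \ref{LLD}]
Set $U:=\calT$, and let $\calS\subset\calL(U,V)$ consist of the evaluation maps $f\mapsto f(x)$, for $x\in X$. This space is reduced. None of its elements is injective, since $\calT$ is LLD. By minimality, for each hyperplane $W$ of $U$, some element of $\calS$ is injective on $W$. Hence $\calS$ is semi-primitive, with upper-rank $r=n-1<\#\K$.

We check the column property. Suppose that $\calS N\subset F$ and $\urk(\pi_F\calS)=\dim(U/N)$, with $N\neq U$. By Lemma \ref{generic}, $\Ker(\pi_F\bfg)=N_\L$, so $\Ker\bfg\subset N_\L$. For a hyperplane $W$ containing $N$, the restriction of $\bfg$ to $W_\L$ then has rank $r-1$. Thus $\urk\calS_{|W}=r-1$, contradicting semi-primitivity.

So Case (i) or Case (ii) of Theorem \ref{second} holds. In Case (i), put $N:=\{0\}$ and $F:=\{0\}$. In Case (ii), put $F:=D$; here $N=\K g$ for some non-zero $g\in\calT$, and $\calS N\subset D$ means that $\im g=D$. In both cases, $\calS$ induces a space of the alternating kind $\calS_\varphi\subset\calL(\calT/N,V/F)$. Hence there is a surjective linear map $\mu:X\to\calT/N$ such that
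$$\forall (f,x)\in\calT\times X,\quad\pi_F(f(x))=\varphi(\mu(x),[f])=-\varphi([f],\mu(x)).$$
It follows that $\pi_F\calT$ has kernel $\Ker\mu$, and that $\mu$ identifies its attached reduced space with $\calS_\varphi$. In particular, $\pi_F\calT$ is LLD of dimension $\dim(\calT/N)$. In Case (ii) this is the second conclusion. In Case (i) it is the first one, because $\calT$ is reduced.
\end{proof}

\begin{Rem}\label{example}
The reduced space cannot be omitted from Theorem \ref{LLD}. For $n\geq5$, take $X:=\K^{n-1}\times\K\times\K$ and $V:=\bigl(\bigwedge^2\K^{n-1}\bigr)\times\K$, and let $\calT$ consist of the operators
$$f_{a,s}:(x,y,z)\mapsto(a\wedge x,\ a_1y+sz),\qquad(a,s)\in\K^{n-1}\times\K.$$
This space is reduced, has dimension $n$, and is LLD: a plane of operators $f_{a,s}$ with $a\wedge x=0$ sends $(x,y,z)$ into a line. It is minimal, because for $x\neq0$ only the multiples of $f_{x,-x_1y}$ vanish at $(x,y,1)$, and these operators span $\calT$. Moreover, $\dim V=1+\binom{n-1}{2}>3+\binom{n-2}{2}$. Since $\dim X=n+1>\dim\calT$, no space $\pi_F\calT\subset\calL(X,V/F)$ is itself of the alternating kind.
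\end{Rem}

\end{document}
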